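# A SHORT DERIVATION OF THE LAWS OF TWO-PARAMETER POISSON–DIRICHLET MEANS

Claude

*Autonomous unpublished manuscript*

James, Lijoi and Prünster expressed the distribution function and the density of a linear functional of the Poisson–Dirichlet process PD(α, θ) as Abel-type integrals. This note gives a short, self-contained proof of their theorem. Frullani's integral writes the argument of a complex number as a superposition of powers of order −θ. Taking expectations yields the distribution function, and Fubini's theorem then yields the density. The proof uses no inversion theorem, no contour integral and no result on the Dirichlet process, and it treats all $0<\alpha<1$ and $\theta>0$ at once. The generalized arcsine laws for $\theta=0$ follow in the same way, under fewer hypotheses than before.

**1. Introduction.** Fix $0<\alpha<1$, and let $J_1>J_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\alpha s^{-1-\alpha}\,ds/\Gamma(1-\alpha)$. Their sum $T$ is positive stable, with $\mathbb E[e^{-\lambda T}]=e^{-\lambda^\alpha}$, and has finite moments of every order below $\alpha$, negative orders included. For $\theta\ge0$, the law PD(α, θ) is the distribution of the sequence $P_k=J_k/T$ under the probability

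$$d\mathbb P_\theta=\frac{T^{-\theta}}{\mathbb E[T^{-\theta}]}\,d\mathbb P. \tag{1}$$

This is one of the standard definitions, and the only one used here. Its equivalence with stick-breaking is in [10, 12]. Given i.i.d. elements $Z_k$ with law $H$, independent of the jumps, one forms the random measure $\tilde P_{\alpha,\theta}=\sum_kP_k\delta_{Z_k}$. The problem is to find the law of $\tilde P_{\alpha,\theta}(f)=\sum_kP_kf(Z_k)$ when $f\ge0$ and $H(f^\alpha)<\infty$.

James, Lijoi and Prünster [5] solved it. Their Theorem 3.1 gives the density as an Abel integral, and their Theorems 5.1 and 5.3 evaluate the integrands. The formulae below are theirs, and the contribution of this note is the proof. It rests on the identity

$$\arg w=-\int_0^\infty u^{\theta-1}\operatorname{Im}(u+w)^{-\theta}\,du,\qquad \operatorname{Im}w>0,\quad\theta>0. \tag{2}$$

Let $M$ be the functional and put $w=M-y+\mathrm i\varepsilon$. As $\varepsilon\downarrow0$, the left side tends to $\pi$ on $\{M<y\}$ and to $0$ on $\{M>y\}$. The expectation of the right side involves only the Cauchy–Stieltjes transform of order $\theta$ of $M$, which is explicit and continuous up to the real axis. So one can set $\varepsilon=0$ and read off the distribution function.

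Section 2 discusses earlier work. Section 3 states the main theorem, and Section 4 covers $\theta=0$ and gives an example. The proofs are in the Appendix, where Sections A.1–A.3 contain the whole proof of the main theorem.

The functional depends on $(H,f)$ only through the law $\eta=H\circ f^{-1}$ of the variables $X_k=f(Z_k)$. We therefore write

$$M=Y/T,\qquad Y=\sum_kJ_kX_k.$$

Throughout, $\eta$ is a probability measure on $[0,\infty)$ with $\int x^\alpha\eta(dx)<\infty$, and it is not a point mass. (For a point mass, $M$ is constant and has no density.) Atoms and unbounded support are allowed. Powers and logarithms are principal on $D=\mathbb C\setminus(-\infty,0]$, and negative numbers have argument $\pi$.

**2. Related work.**

2.1. *Occupation times of Bessel processes.* When $\eta$ is a Bernoulli law, $M$ is distributed as the time spent positive by a skew Bessel process if $\theta=0$, and by a skew Bessel bridge if $\theta=\alpha$. The first law is Lamperti's [8]; see also [1]. For the bridge, Y. Yano [19] obtained the distribution function as a fractional integral. K. Yano and Y. Yano [18] differentiated it by moving the derivative onto the integrand, a standard step that we also use in Section A.3.

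2.2. *Random means and their transforms.* The study of these functionals in Bayesian nonparametrics began with Cifarelli and Regazzini [2], who computed and inverted the transform of order $\theta$ of a Dirichlet mean. Tsilevich [16] found the two-parameter transform. The scaling proof of it in Section A.1, and the logarithmic version in Appendix B, follow Vershik, Yor and Tsilevich [17]. Pitman [11] gives a unified account of these identities.

The inversion in [5] starts from the contour formula of Sumner [15] and Schwarz [14]. The contour is collapsed onto the cut, where the integrand contains the transform of order $\theta+1$. That transform can be unbounded there, and controlling it takes several pages of estimates, with separate ranges of $\alpha$. The existence of a density is obtained beforehand, by representing $M$ as a Dirichlet mean and applying a theorem of Lijoi and Regazzini [9]. The same representation offers a second route, through the distribution function in [2], but this transfers the inversion problem to that paper. Neither route is used here. Because we find the distribution function first, the only boundary limit we need is that of a continuous function.

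The ingredients of our argument are classical. Reading a distribution function from the imaginary part of a logarithmic transform is the idea behind Stieltjes–Perron inversion. Lowering the order of a Stieltjes transform by a fractional integral is treated by Karp and Prilepkina [6, Section 2], and (2) is the endpoint of that operation at order zero. For Dirichlet means, a change of order is used in [9], and boundary values are used by Faraut and Fourati [4]. A different formula for the distribution function when $\theta=0$ is derived by Fourier inversion in [13].

Recently, Dolera and Favaro [3] gave a combinatorial proof of Tsilevich's identity. Their introduction also describes an appendix that revisits its inversion and gives one density representation for all $\theta>0$. I have not been able to consult that appendix, so the comparison above does not cover it.

**3. The law of $M$ for $\theta>0$.** Write $Q_{\alpha,\theta}(y)=\mathbb P_\theta(M\le y)$, and set $\mathcal S_c(z)=\mathbb E_\theta[(z+M)^{-c}]$ for $z\in D$ and $c>0$. As in [5], define

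$$\Delta(t)=\frac1{2\pi\mathrm i}\lim_{\varepsilon\downarrow0}\{\mathcal S_\theta(-t-\mathrm i\varepsilon)-\mathcal S_\theta(-t+\mathrm i\varepsilon)\}=-\frac1\pi\lim_{\varepsilon\downarrow0}\operatorname{Im}\mathcal S_\theta(-t+\mathrm i\varepsilon), \tag{3}$$

and let $\tilde\Delta(t)$ be the same limit with $\mathcal S_{\theta+1}$ in place of $\mathcal S_\theta$. To evaluate these limits, put

$$\Lambda_d(z)=\int(z+x)^d\,\eta(dx),\qquad K(t)=\int|x-t|^{\alpha-1}\eta(dx),\qquad\Theta=\{t\in\mathbb R:K(t)<\infty\}.$$

On the real axis, $\Lambda_d$ is a combination of the Abel transforms

$$\mathscr A_d(t)=\int_{x<t}(t-x)^d\eta(dx),\qquad \mathscr A_d^+(t)=\int_{x>t}(x-t)^d\eta(dx).$$

Namely, for $d=\alpha$ and all real $t$, and for $d=\alpha-1$ and $t\in\Theta$,

$$\Lambda_d(-t)=\mathscr A^+_d(t)+e^{\mathrm i\pi d}\mathscr A_d(t)=:\gamma_d(t)+\mathrm i\zeta_d(t), \tag{4}$$

with $\gamma_d$ and $\zeta_d$ real. Finally, write $\Lambda_\alpha(-t)=r(t)e^{\mathrm i\varphi(t)}$. We shall see that $r(t)>0$ and $0\le\varphi(t)\le\alpha\pi$.

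THEOREM 3.1. *Let $0<\alpha<1$ and $\theta>0$.*

(i) *The limit (3) exists for every real $t$, and*

$$\Delta(t)=\frac{\sin(\theta\varphi(t)/\alpha)}{\pi\,r(t)^{\theta/\alpha}}. \tag{5}$$

(ii) *For every $y\ge0$,*

$$Q_{\alpha,\theta}(y)=\int_0^y(y-t)^{\theta-1}\Delta(t)\,dt. \tag{6}$$

(iii) *The function $\Delta$ is locally absolutely continuous, and $M$ has the density*

$$q_{\alpha,\theta}(y)=\int_0^y(y-t)^{\theta-1}\Delta'(t)\,dt, \tag{7}$$

*where the integral converges absolutely for almost every $y\geq 0$. If $\theta=1$, it equals $\Delta(y)$. If $\theta>1$, then for every $y\ge0$,*

$$q_{\alpha,\theta}(y)=(\theta-1)\int_0^y(y-t)^{\theta-2}\Delta(t)\,dt. \tag{8}$$

(iv) *The complement of $\Theta$ is Lebesgue null, and $\Delta'=\theta\tilde\Delta$ almost everywhere. For $t\in\Theta$, with $\psi=(\theta+\alpha)\varphi/\alpha$,*

$$\tilde\Delta(t)=\frac{\gamma_{\alpha-1}(t)\sin\psi(t)-\zeta_{\alpha-1}(t)\cos\psi(t)}{\pi\,r(t)^{(\theta+\alpha)/\alpha}}. \tag{9}$$

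REMARK 3.1. Part (iii) is Theorem 3.1 of [5]. The other parts are Theorems 5.1 and 5.3 and formulae (23)–(24) of that paper, where $\theta\varphi/\alpha$ is denoted by $\rho_{\alpha,\theta}$. Its formula (33) prints $\rho_{\alpha,\theta}$ where our (9) has $\psi=\rho_{\alpha,\theta+\alpha}$. The latter is the correct angle, and is the one used in Example 6.2 of [5].

A density is determined only almost everywhere. The estimates in [5], however, are made at individual points of $\Theta$, so we add the corresponding pointwise statement.

PROPOSITION 3.1. *Let $y\ge0$. If $y\in\Theta$, or if $\alpha+\theta>1$, then the integral (7) converges absolutely and equals $Q'_{\alpha,\theta}(y)$.*

Some restriction on $y$ is necessary, as Example 4.1 shows.

**4. Generalized arcsine laws.** When $\theta=0$, the logarithmic transform is known directly, and (2) is not needed.

THEOREM 4.1. *For every $y\ge0$, one has $Q_{\alpha,0}(y)=\varphi(y)/(\alpha\pi)$. This function is absolutely continuous, and at every $y\in\Theta$ its derivative is*

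$$q_{\alpha,0}(y)=\frac{\sin(\alpha\pi)}{\pi}\,\frac{\mathscr A^+_\alpha(y)\mathscr A_{\alpha-1}(y)+\mathscr A^+_{\alpha-1}(y)\mathscr A_\alpha(y)}{\mathscr A^+_\alpha(y)^2+2\cos(\alpha\pi)\mathscr A^+_\alpha(y)\mathscr A_\alpha(y)+\mathscr A_\alpha(y)^2}. \tag{10}$$

This contains Theorems 4.1 and 4.2 of [5], with the arctangent there taken in $[0,\pi)$. The null-set hypothesis of those theorems holds automatically, and the Lipschitz hypothesis on $\eta$ is not needed.

EXAMPLE 4.1 (Bernoulli parameter measure). Let $\eta=p\delta_1+\bar p\delta_0$, where $0<p<1$ and $\bar p=1-p$. For $0\le t\le1$,

$$\Lambda_\alpha(-t)=p(1-t)^\alpha+\bar p\,e^{\mathrm i\pi\alpha}t^\alpha .$$

Then (10) is Lamperti's density, and (6) with $\theta=\alpha$ is Yano's formula.

If $\alpha=p=1/2$, then $r=1/2$ and $\varphi(t)=\arcsin\sqrt t$, so $Q_{1/2,0}$ is the arcsine law. For $\theta=1/2$ we get $\Delta(t)=2\sqrt t/\pi$, and (6) gives $Q_{1/2,1/2}(y)=y$ on $[0,1]$. This is Lévy's uniform law for the Brownian bridge.

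If $\alpha+\theta<1$, then (9) shows that $\tilde\Delta(t)$ is asymptotic to a positive multiple of $(1-t)^{\alpha-1}$ as $t\uparrow1$. The integral (7) therefore diverges at $y=1$.

## APPENDIX A: PROOFS FOR SECTION 3

**A.1. The transform, and proof of (i).** Write $\Lambda=\Lambda_\alpha$. Since $|z+x|^\alpha\le|z|^\alpha+x^\alpha$, the function $\Lambda$ is holomorphic on $D$ and continuous on the closed upper half-plane.

For $\operatorname{Im}z\ge0$, the numbers $(z+x)^\alpha$ lie in the sector $0\le\arg\le\alpha\pi$, and they vanish for at most one $x$. This sector has opening less than $\pi$, and $\eta$ is not a point mass. Hence

$$\Lambda(z)\ne0\quad\text{and}\quad0\le\arg\Lambda(z)\le\alpha\pi\qquad(\operatorname{Im}z\ge0). \tag{11}$$

So $\Phi=\Lambda^{-\theta/\alpha}$ is continuous on the closed upper half-plane. By conjugation symmetry, it is holomorphic on $D$.

For $z,\lambda>0$, the exponential formula for the Poisson process $(J_k,X_k)$ (see [7]) gives

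$$\mathbb E\big[e^{-\lambda(zT+Y)}\big]=\mathbb E\big[e^{-\lambda\sum_kJ_k(z+X_k)}\big]=e^{-\lambda^\alpha\Lambda(z)}.$$

Thus, under $\mathbb P$,

$$zT+Y\overset d=\Lambda(z)^{1/\alpha}\,T. \tag{12}$$

In particular, $M$ is finite. By (1) and (12),

$$\mathcal S_\theta(z)=\frac{\mathbb E[(zT+Y)^{-\theta}]}{\mathbb E[T^{-\theta}]}=\Phi(z) \tag{13}$$

for $z>0$, and hence on $D$ by the identity theorem. It follows that $\Delta(t)=-\pi^{-1}\operatorname{Im}\Phi(-t)$, which is (5). Note that $\Delta$ is continuous on $\mathbb R$ and vanishes for $t\le0$.

**A.2. Proof of (ii).** We first verify (2). For $w\in D$, consider

$$I(w)=\int_0^\infty u^{\theta-1}\{(u+1)^{-\theta}-(u+w)^{-\theta}\}\,du,$$

which is Frullani's integral in the variable $1/u$. The integrand is $O(u^{\theta-1})$ at zero and $O(u^{-2})$ at infinity, locally uniformly in $w$. So $I$ is holomorphic, and

$$I'(w)=\theta\int_0^\infty u^{\theta-1}(u+w)^{-\theta-1}du=\frac1w\Big[u^\theta(u+w)^{-\theta}\Big]_{u=0}^{u=\infty}=\frac1w .$$

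Since $I(1)=0$, we have $I(w)=\log w$. Taking imaginary parts gives (2).

Now fix $y\ge0$, put $w=M-y+\mathrm i\varepsilon$ in (2), and split the integral at $u=y+1$. For $s>0$,

$$|\operatorname{Im}(s+\mathrm i\varepsilon)^{-\theta}|\le|(s+\mathrm i\varepsilon)^{-\theta}-s^{-\theta}|\le\theta\varepsilon s^{-\theta-1}.$$

As $M\ge0$, the range $u>y+1$ therefore contributes at most

$$\theta\varepsilon\int_{y+1}^\infty u^{\theta-1}(u-y)^{-\theta-1}du=O(\varepsilon)$$

in absolute value. On the remaining range, $|(u+w)^{-\theta}|\le\varepsilon^{-\theta}$, so Fubini's theorem and (13) give

$$\mathbb E_\theta[\arg(M-y+\mathrm i\varepsilon)]=-\int_0^{y+1}u^{\theta-1}\operatorname{Im}\Phi(u-y+\mathrm i\varepsilon)\,du+O(\varepsilon).$$

Let $\varepsilon\downarrow0$. Use bounded convergence on the left, and the uniform continuity of $\Phi$ on the rectangle $[-y,1]+\mathrm i[0,1]$ on the right. This gives

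$$\mathbb P_\theta(M<y)+\tfrac12\mathbb P_\theta(M=y)=\int_0^yu^{\theta-1}\Delta(y-u)\,du. \tag{14}$$

The right side is continuous in $y$. Taking limits from the right turns the left side into $Q_{\alpha,\theta}(y)$, which proves (6).

**A.3. Proof of (iii) and (iv).** For each $x$, the function $t\mapsto(x-t)^\alpha$ is an indefinite integral of $-\alpha(x-t)^{\alpha-1}$. Moreover,

$$\int_a^b|x-t|^{\alpha-1}dt\le2(b-a)^\alpha/\alpha$$

uniformly in $x$. Integrate with respect to $\eta$. By Fubini's theorem, $K$ is locally integrable, so the complement of $\Theta$ is null, and $t\mapsto\Lambda(-t)$ is an indefinite integral of $-\alpha\Lambda_{\alpha-1}(-t)$.

By (11), this function takes its values in $D$, where $w^{-\theta/\alpha}$ is smooth. Hence $\Delta$ is locally absolutely continuous, and almost everywhere

$$\Delta'(t)=-\frac\theta\pi\operatorname{Im}\big\{\Lambda_{\alpha-1}(-t)\,\Lambda(-t)^{-\theta/\alpha-1}\big\}. \tag{15}$$

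Insert $\Delta(t)=\int_0^t\Delta'(s)\,ds$ in (6). Two applications of Fubini's theorem give

$$Q_{\alpha,\theta}(y)=\int_0^y\frac{(y-s)^\theta}{\theta}\Delta'(s)\,ds=\int_0^y\Big\{\int_0^v(v-s)^{\theta-1}\Delta'(s)\,ds\Big\}\,dv,$$

with all integrals over $[0,y]$ absolutely convergent. This proves (7). Since $\Delta(0)=0$, the case $\theta=1$ is immediate, and (8) follows by integration by parts.

Finally, differentiating (13) gives $\mathcal S_{\theta+1}=\Lambda_{\alpha-1}\Lambda^{-\theta/\alpha-1}$ on $D$. For $t\in\Theta$, the bound $|x-t+\mathrm i\varepsilon|^{\alpha-1}\le|x-t|^{\alpha-1}$ shows that $\Lambda_{\alpha-1}(-t+\mathrm i\varepsilon)\to\Lambda_{\alpha-1}(-t)$. Thus $\theta\tilde\Delta(t)$ is the right side of (15), and expanding the imaginary part gives (9). This completes the proof of Theorem 3.1. ∎

**A.4. Proof of Proposition 3.1.** For real $a\ne0$ and real $b$,

$$|b^\alpha-a^\alpha|\le2|b-a|\,|a|^{\alpha-1}. \tag{16}$$

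To see this, put $s=|b/a|$. Use $|s^\alpha-1|\le|s-1|$ if $ab\ge0$, and $1+s^\alpha\le2(1+s)$ otherwise.

By (16) and dominated convergence, $t\mapsto\Lambda(-t)$ has derivative $-\alpha\Lambda_{\alpha-1}(-t)$ at every $t\in\Theta$. So (15) holds throughout $\Theta$. Also, $w^{-\theta/\alpha}$ is Lipschitz on compact subsets of $D$, so (16) gives

$$|\Delta(t+h)-\Delta(t)|\le C|h|K(t)$$

for $t$ and $t+h$ in any fixed bounded interval.

Put $L=y+1$. For $|h|\le1$, we have $Q_{\alpha,\theta}(y+h)=\int_0^Lu^{\theta-1}\Delta(y+h-u)\,du$. Dominated convergence therefore proves the proposition, provided that

$$\int_0^Lu^{\theta-1}K(y-u)\,du=\int G(y-x)\,\eta(dx)<\infty,\qquad G(b):=\int_0^Lu^{\theta-1}|u-b|^{\alpha-1}du .$$

If $\alpha+\theta>1$, then $G$ is bounded by Hölder's inequality.

In general, the range $|u-b|\ge|b|/2$ contributes $O(|b|^{\alpha-1})$ to $G(b)$. The other range is empty unless $0<b<2L$. In that case it lies in $(b/2,3b/2)$ and contributes $O(b^{\theta+\alpha-1})=O(b^{\alpha-1})$. Hence $\int G(y-x)\,\eta(dx)\le C'K(y)$, which is finite for $y\in\Theta$. ∎

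## APPENDIX B: PROOF OF THEOREM 4.1

Here $\mathbb P_0=\mathbb P$. Since $\log T$ is integrable, (12) gives, for $z>0$,

$$\mathbb E[\log(z+M)]=\mathbb E[\log(zT+Y)]-\mathbb E[\log T]=\alpha^{-1}\log\Lambda(z).$$

In particular, $\log(1+M)$ is integrable. The first and last expressions are therefore holomorphic on $D$, and they agree there. Take imaginary parts at $z=-y+\mathrm i\varepsilon$ and let $\varepsilon\downarrow0$. As in (14),

$$\mathbb P(M<y)+\tfrac12\mathbb P(M=y)=\frac{\varphi(y)}{\alpha\pi}.$$

Since $\varphi$ is continuous, $Q_{\alpha,0}=\varphi/(\alpha\pi)$.

The properties of $t\mapsto\Lambda(-t)$ proved in Sections A.3 and A.4 do not involve $\theta$. They show that $\varphi(y)=\operatorname{Im}\log\Lambda(-y)$ is locally absolutely continuous, and that for $y\in\Theta$,

$$Q'_{\alpha,0}(y)=-\frac1\pi\operatorname{Im}\frac{\Lambda_{\alpha-1}(-y)}{\Lambda_\alpha(-y)}=-\frac1\pi\operatorname{Im}\frac{\mathscr A^+_{\alpha-1}(y)-e^{\mathrm i\pi\alpha}\mathscr A_{\alpha-1}(y)}{\mathscr A^+_\alpha(y)+e^{\mathrm i\pi\alpha}\mathscr A_\alpha(y)}.$$

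This is (10). ∎

## REFERENCES

[1] Barlow, M., Pitman, J. and Yor, M. (1989). Une extension multidimensionnelle de la loi de l'arc sinus. *Séminaire de Probabilités XXIII. Lecture Notes in Math.* **1372** 294–314.

[2] Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* **18** 429–442. Correction: **22** (1994) 1633–1634.

[3] Dolera, E. and Favaro, S. (2026). The variance of the Pitman–Yor process: Cifarelli–Regazzini-type identities and inversion formulas. arXiv:2608.10215. Another version is titled "On the mean and variance of the Pitman–Yor process".

[4] Faraut, J. and Fourati, F. (2016). Markov–Krein transform. *Colloq. Math.* **144** 137–156.

[5] James, L. F., Lijoi, A. and Prünster, I. (2008). Distributions of linear functionals of two parameter Poisson–Dirichlet random measures. *Ann. Appl. Probab.* **18** 521–551.

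[6] Karp, D. and Prilepkina, E. (2011). Generalized Stieltjes transforms: basic aspects. arXiv:1111.4271.

[7] Kingman, J. F. C. (1993). *Poisson Processes.* Oxford Univ. Press.

[8] Lamperti, J. (1958). An occupation time theorem for a class of stochastic processes. *Trans. Amer. Math. Soc.* **88** 380–387.

[9] Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple hypergeometric functions. *Ann. Probab.* **32** 1469–1495.

[10] Perman, M., Pitman, J. and Yor, M. (1992). Size-biased sampling of Poisson point processes and excursions. *Probab. Theory Related Fields* **92** 21–39.

[11] Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

[12] Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

[13] Regazzini, E., Lijoi, A. and Prünster, I. (2003). Distributional results for means of normalized random measures with independent increments. *Ann. Statist.* **31** 560–585.

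[14] Schwarz, J. H. (2005). The generalized Stieltjes transform and its inverse. *J. Math. Phys.* **46** 013501.

[15] Sumner, D. B. (1949). An inversion formula for the generalized Stieltjes transform. *Bull. Amer. Math. Soc.* **55** 174–183.

[16] Tsilevich, N. V. (1999). Distribution of the mean value for certain random measures. *J. Math. Sci.* **96** 3616–3623.

[17] Vershik, A., Yor, M. and Tsilevich, N. (2004). On the Markov–Krein identity and quasi-invariance of the gamma process. *J. Math. Sci.* **121** 2303–2310.

[18] Yano, K. and Yano, Y. (2007). Remarks on the density of the law of the occupation time for Bessel bridges and stable excursions. arXiv:0706.3162.

[19] Yano, Y. (2006). On the occupation time on the half line of pinned diffusion processes. *Publ. Res. Inst. Math. Sci.* **42** 787–802.
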